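\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\uc}{\vp_*}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\DeclareMathOperator{\mad}{mad}

\title{A short proof of the sparsity threshold for proper conflict-free coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper coloring of a graph is {\it conflict-free} if every non-isolated vertex has a neighbor whose color is shared by no other neighbor.
Cho, Choi, Kwon, and Park showed that, for $c\ge 5$, such a coloring with $c$ colors exists whenever the maximum average degree is at most $\frac{4c}{c+2}$ and the graph does not contain the $1$-subdivision of $K_{c+1}$.
Wang and Yang later determined exactly which graphs obeying this degree bound have no such coloring.

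We give a short proof of both theorems that treats all $c\ge 5$ at once.
It consists of one greedy coloring step, one discharging rule, and Brooks' Theorem.
\end{abstract}

\section{Introduction and notation}

We consider only finite simple graphs, and write $V(G)$ and $E(G)$ for the sets of vertices and edges of a graph $G$.
A proper $c$-coloring of $G$ is a {\it proper conflict-free $c$-coloring}, or a PCF $c$-coloring, if for every non-isolated vertex $v$, some color is used on exactly one neighbor of $v$.
The least $c$ for which there is such a coloring is denoted $\pcf(G)$.

The study of this parameter began with Fabrici et al.~\cite{FLRS}, who focused on planar graphs.
Caro, Petru\v{s}evski, and \v{S}krekovski~\cite{CPS} related it to the {\it maximum average degree} $\mad(G)$, the largest average degree of a non-empty subgraph of $G$.
For instance, they showed that $\mad(G)<\frac52$ implies $\pcf(G)\le 5$, and that $\mad(G)<\frac83$ implies $\pcf(G)\le 6$.

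The natural obstruction is the graph $K^*_{c+1}$, which arises from the complete graph $K_{c+1}$ by replacing each edge with a path of length two.
Its maximum average degree is $\frac{4c}{c+2}$, and a PCF coloring must give distinct colors to its $c+1$ original vertices.
Cranston~\cite{Cranston} conjectured that $\frac{4c}{c+2}$ is the threshold for the weaker notion of odd coloring.
Cho, Choi, Kwon, and Park established this threshold for PCF coloring with at least five colors:

\begin{theorem}[\cite{CCKP}]\label{thm:main}
Let $c\ge 5$. Every graph $G$ with $\mad(G)\le\frac{4c}{c+2}$ and no subgraph isomorphic to $K^*_{c+1}$ satisfies $\pcf(G)\le c$.
\end{theorem}

Wang and Yang sharpened Theorem~\ref{thm:main} to a characterization:

\begin{theorem}[\cite{WY}]\label{thm:char}
Let $c\ge 5$, and let $G$ be a graph with $\mad(G)\le\frac{4c}{c+2}$.
Then $\pcf(G)>c$ if and only if $G$ has an induced copy of $K^*_{c+1}$ whose subdividing vertices all have degree $2$ in $G$.
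\end{theorem}

The proof in~\cite{CCKP} excludes several families of configurations from a minimal counterexample, one of them by a case analysis with recoloring.
It then uses two sets of discharging rules and checks the cases $c=5$, $c=6$, and $c\ge 7$ separately.
The proof in~\cite{WY} keeps this discharging and redoes the reductions for partial colorings.

In this paper, we prove Theorem~\ref{thm:char}, and hence Theorem~\ref{thm:main}, with no recoloring and no cases on $c$.
The idea is to keep $G$ fixed and choose a minimal {\it set of vertices} that cannot be colored, where a coloring of a set must also respect the neighborhoods of vertices outside it.
Then a single vertex is the only configuration that has to be reduced, and discharging takes place inside the set.

Several ingredients come from earlier work.
Coloring greedily while protecting one color in each neighborhood goes back to Pach and Tardos~\cite{PT}, and Hickingbotham~\cite{Hickingbotham} applied it to PCF coloring.
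The observation that a vertex with only two colored neighbors can wait for its unique color underlies the semi-PCF colorings of~\cite{WY}.
Our count of forbidden colors is modeled on those in~\cite{CCKP}, where the extremal case is also settled by Brooks' Theorem.
That theorem is the only outside result in our proof:

\begin{theorem}[\cite{Brooks}]\label{thm:brooks}
For $c\ge 3$, a graph with maximum degree at most $c$ and no clique on $c+1$ vertices has a proper $c$-coloring.
\end{theorem}

Section~\ref{sec:reducible} defines the minimal set and carries out the greedy step.
Section~\ref{sec:discharging} contains the discharging and completes the proof.

Our notation is as follows.
A vertex $v$ of $G$ has neighborhood $N(v)$ and degree $d(v)$.
For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and for every $v\in V(G)$ we set $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$.
A color is {\it unique} on a set if exactly one vertex of the set has that color.

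\section{A minimal uncolorable set: Reducible Configuration}\label{sec:reducible}

The ``if'' part of Theorem~\ref{thm:char} is immediate: in any $c$-coloring, two original vertices of the copy of $K^*_{c+1}$ have the same color, and they form the whole neighborhood of a subdividing vertex.
For the converse, fix $c\ge 5$ and a graph $G$ with $\mad(G)\le \frac{4c}{c+2}$ that has no PCF $c$-coloring.

Given $S\subseteq V(G)$, call a vertex $u$ of $G$, whether in $S$ or not, {\it $S$-active} if
\[
d_S(u)\ge 3 \qquad\text{or}\qquad d_S(u)=d(u)=2.
\]
A {\it good coloring} of $S$ is a proper $c$-coloring of $G[S]$ such that some color is unique on $N_S(u)$ for every $S$-active vertex $u$.
The empty set has a good coloring.
The set $V(G)$ does not: all vertices of degree at least $2$ are $V(G)$-active, so a good coloring of $V(G)$ would be a PCF $c$-coloring.

Let $A$ be an inclusion-minimal set with no good coloring, so $A\neq\emptyset$.
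From now on, {\it active} means $A$-active.
Let $B$ be the set of active vertices outside $A$, and let $C$ be the set of active vertices in $A$.
For $x\in A$, define
\[
w(x)=d_A(x)+d_B(x)+d_C(x),
\]
which is the number of neighbors of $x$ in $A$ plus the number of active neighbors of $x$.

\begin{lemma}\label{lem:greedy}
Every $x\in A$ satisfies $w(x)\ge c$, and every $x\in C$ satisfies $d_A(x)\ge 3$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $S=A\setminus\{x\}$. By minimality, $S$ has a good coloring $\vp$.
We assign a color $\uc(u)$ to each active neighbor $u$ of $x$; note that $N_S(u)\ne\emptyset$.
If some color is unique on $N_S(u)$, then let $\uc(u)$ be such a color.
Otherwise $u$ is not $S$-active, so $N_S(u)$ consists of exactly two vertices of the same color, and we let $\uc(u)$ be that color.

If $w(x)<c$, then we can give $x$ a color that is not used on $N_A(x)$ and differs from every $\uc(u)$.
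The resulting coloring of $G[A]$ is proper.
For an active neighbor $u$ of $x$, either $\uc(u)$ or the color of $x$ is unique on $N_A(u)$.
Any other active vertex $u$ has $N_A(u)=N_S(u)$, so it is $S$-active and keeps its unique color.
Thus $A$ has a good coloring, a contradiction.

Finally, $2d(x)\ge w(x)\ge c\ge 5$ gives $d(x)\ge 3$.
Hence if $x$ is active, then $d_A(x)\ge 3$.
\end{proof}

\section{A minimal uncolorable set: Discharging Rule}\label{sec:discharging}

We first show that the bound on $\mad(G)$ leaves no slack in Lemma~\ref{lem:greedy}, and then we locate the copy of $K^*_{c+1}$.

\subsection{Counting the charge}

\begin{lemma}\label{lem:tight}
The following hold:
\begin{enumerate}[(i)]
\item $w(x)=c$ for every $x\in A$.
\item $d_A(u)=2$ for every $u\in B$, and $d_A(u)=3$ for every $u\in C$.
\item Every edge of $G[A]$ has an end in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
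Let $p$ be the number of edges of $G[A]$, and let $q$ be the number of edges between $A$ and $B$.
Each vertex of $B$ has at least two neighbors in $A$, so $2|B|\le q$.
Since $G[A\cup B]$ has average degree at most $\frac{4c}{c+2}$,
\begin{equation}\label{eq:mad}
2(c+2)(p+q)\le 4c(|A|+|B|)\le 4c|A|+2cq.
\end{equation}
Give each $x\in A$ the initial charge $\mu(x)=(c+2)d_A(x)+4d_B(x)$.
The total charge is $2(c+2)p+4q$, which is at most $4c|A|$ by~\eqref{eq:mad}.
Let $\mu^*(x)$ be the charge of $x$ after applying the following rule:
\begin{enumerate}
\item[(R)] Each vertex of $C$ sends charge $1$ to each of its neighbors in $A$.
\end{enumerate}

If $x\in C$, then $x$ sends $d_A(x)$ and receives $d_C(x)$, so by Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:C}
\begin{split}
\mu^*(x)&=(c+1)d_A(x)+4d_B(x)+d_C(x)\\
&\ge c\,d_A(x)+w(x)\ge 3c+c=4c.
\end{split}
\end{equation}
If $x\in A\setminus C$, then $x$ sends nothing and receives $d_C(x)$.
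Using $c+2\ge 7$, $d_A(x)\ge d_C(x)$, and Lemma~\ref{lem:greedy}, we get
\begin{equation}\label{eq:notC}
\begin{split}
\mu^*(x)&\ge 7d_A(x)+4d_B(x)+d_C(x)\\
&=4w(x)+3\bigl(d_A(x)-d_C(x)\bigr)\ge 4c.
\end{split}
\end{equation}

As the total charge is at most $4c|A|$, equality holds throughout \eqref{eq:mad}, \eqref{eq:C}, and \eqref{eq:notC}.
In~\eqref{eq:mad}, this gives $2|B|=q$, so $d_A(u)=2$ for all $u\in B$.
In~\eqref{eq:C}, it gives $w(x)=c$ and $d_A(x)=3$ for all $x\in C$.
In~\eqref{eq:notC}, it gives $w(x)=c$ and $N_A(x)\subseteq C$ for all $x\in A\setminus C$.
\end{proof}

\subsection{Finding the subdivision}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For each active vertex $u$, choose a two-element set $P_u\subseteq N_A(u)$.
Form a graph $H$ from $G[A]$ by joining the two vertices of each $P_u$, if they are not adjacent already.
By Lemma~\ref{lem:tight}~(ii), each such $N_A(u)$ has two or three vertices.
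A proper coloring of $H$ uses at least two colors on this set, so one of them is unique on it.
Hence a proper $c$-coloring of $H$ would be a good coloring of $A$, and so $H$ has none.

By Lemma~\ref{lem:tight}~(i), the degree in $H$ of a vertex $x$ is at most
\begin{equation}\label{eq:degree}
d_A(x)+|\{u\in B\cup C : x\in P_u\}|\le w(x)=c.
\end{equation}
Theorem~\ref{thm:brooks} therefore yields a clique $K$ of $H$ with $c+1$ vertices.
Each $x\in K$ has $c$ neighbors of $H$ inside $K$, so it has none outside $K$, and equality holds in~\eqref{eq:degree}. Thus, for every $x\in K$,
\begin{enumerate}[(a)]
\item $N_A(x)\subseteq K$, and
\item $x\in P_u$ for every active neighbor $u$ of $x$.
\end{enumerate}

Suppose $u\in K\cap C$. The three vertices of $N_A(u)$ lie in $K$ by~(a), so they all lie in the two-element set $P_u$ by~(b), which is impossible.
Hence $K\cap C=\emptyset$.
Now~(a) and Lemma~\ref{lem:tight}~(iii) show that no edge of $G[A]$ has an end in $K$.

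Consequently, $K$ is independent in $G$, and every pair of vertices of $K$ equals $P_u$ for some $u\in B$.
Such a vertex $u$ is active and has $d_A(u)=2$, so $d(u)=2$ and $N(u)=P_u$.
Choosing one such vertex for each pair, we obtain together with $K$ an induced copy of $K^*_{c+1}$ whose subdividing vertices have degree $2$ in $G$.
\end{proof}

\section{Concluding remarks}

The proof carries over to list coloring.
Give each vertex a list of $c$ colors, and require good colorings to choose from the lists.
Lemmas~\ref{lem:greedy} and~\ref{lem:tight} are unaffected, and Theorem~\ref{thm:brooks} remains true for lists of size $c$, by Vizing~\cite{Vizing} and by Erd\H{o}s, Rubin, and Taylor~\cite{ERT}.
So for $c\ge 5$, a PCF $c$-colorable graph $G$ with $\mad(G)\le\frac{4c}{c+2}$ has a PCF coloring from every assignment of lists of size $c$.
For sparse graphs with list sizes that depend on the degrees, see~\cite{KSX}.

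We needed $c\ge 5$, rather than $c\ge 3$, in two places: to keep vertices of degree at most $2$ out of $A$, and in~\eqref{eq:notC}.
The $5$-cycle shows that Theorem~\ref{thm:main} is false for $c=4$.
The paper~\cite{CCKP} contains two further theorems, which we have not reproved: one on PCF $4$-colorings of graphs with $\mad(G)<\frac{12}{5}$ and no induced $5$-cycle, and one on PCF $7$-colorings of planar graphs with girth at least $5$.
A recent preprint of Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS} extends the latter to all planar graphs.

\end{document}
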